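\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\NE}{\overline{\operatorname{NE}}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\DeclareMathOperator{\Mor}{Mor}
\numberwithin{equation}{section}

\title{Very Free Curves on Fano 3-Folds via Conic Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Burke and Jovinelly proved that the very free rational curves of a given class on a smooth complex Fano threefold form at most one irreducible family, and they determined which classes occur. We give a much shorter proof. One monodromy theorem for conic bundles settles every non-product threefold of Picard rank at least four, and more than half of those of rank three, in all degrees at once. For the others we split off one fixed family of curves, so that no relations between curve classes have to be computed.
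\end{abstract}

\maketitle

\section{Introduction}

A Fano variety carries rational curves of unbounded degree, and one would like to count the families in each class. Recall that $f:\PP^1\to X$ is \emph{free} if $f^*T_X$ is globally generated and \emph{very free} if $f^*T_X$ is ample. In dimension three the count is given by the following theorem. We say that $X$ is a \emph{product} if $X\cong\PP^1\times S$ for a del Pezzo surface $S$.

\begin{thm}[Burke--Jovinelly \cite{BJ}]\label{A}
Let $X$ be a smooth complex Fano threefold and $\alpha\in H_2(X,\mathbb Z)$. The very free locus of $\Mor(\PP^1,X,\alpha)$ is irreducible or empty. If $X$ is not a product, this locus is nonempty exactly when $\alpha$ is nef, lies in the interior of $\NE(X)$, and satisfies $-K_X\cdot\alpha\geq4$.
\end{thm}

This is the statement from which \cite{BJ} obtains Geometric Manin's Conjecture \cite{LT19} for threefolds. The purpose of this paper is to prove it more simply.

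\subsection{Main Results}
Degrees are anticanonical, and unless a projective model is specified, \emph{lines}, \emph{conics}, \emph{cubics} and \emph{quartics} are rational curves of degree $1,2,3,4$. A \emph{family} is a component of $\Mbar_{0,0}(X)$ whose general member is free. It is \emph{birational} if that member is birational onto its image. An integral class is \emph{good} if it is nef, interior to $\NE(X)$, and of degree at least $3$. We prove the stronger form of Theorem \ref{A} found in \cite{BJ}.

\begin{thm}\label{B}
Let $X$ be a smooth Fano threefold that is not a product, and let $\alpha$ be a good class.
\begin{enumerate}
\item There is exactly one birational family $M_\alpha$ of class $\alpha$.
\item The curves of $M_\alpha$ through a general point form an irreducible variety. The general member of $M_\alpha$ is embedded, and it is very free if and only if $-K_X\cdot\alpha\geq4$.
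\item Every other family of class $\alpha$ consists of multiple covers of conics.
\end{enumerate}
\end{thm}

The proof in \cite{BJ} works through about fifty deformation types. For each it finds the families of low degree, computes the relations among their classes, and realizes every relation by a deformation. Three changes remove most of this work.

First, if $X\to S$ is a conic bundle, every good class with $-K_{X/S}\cdot\alpha\geq-1$ carries exactly one family (Theorem \ref{conic}). This holds in all degrees and for every $X$, general or not. On many threefolds, including all non-products of Picard rank at least four, it suffices by itself, possibly after a blow-up.

Second, for the remaining classes we exhibit a single family of low degree that splits off from every birational family of class $\alpha$. Uniqueness then follows by induction (Lemma \ref{anchor}).

Third, a Riemann--Roch computation gives the irreducibility in part (2) before any curves have been counted (Proposition \ref{fibres}).

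As a result we do not need to know that spaces of lines or conics are irreducible, nor the monodromy groups of del Pezzo fibrations. The further theorems of \cite{BJ} on those topics are not reproved here, and no result of \cite{BJ} is assumed.

\subsection{Outline}
Section \ref{s2} states the results we quote. Section \ref{s3} reduces both theorems to Theorem \ref{B}(1). Sections \ref{s4}, \ref{s5} and \ref{s6} treat gluing, conic bundles and curves of low degree. Section \ref{s7} disposes of the types for which conic bundles suffice, and the last three sections finish Picard ranks $3$, $2$ and $1$.

\subsection{History}
Induction by breaking free curves goes back to Harris, Roth and Starr \cite{HRS}. Testa \cite{Tes} carried it out for del Pezzo surfaces. Many general threefolds of Picard rank one were treated in \cite{LT19,LT21,ST}, and Beheshti, Lehmann, Riedl and Tanimoto \cite{BLRT} proved the bend-and-break theorem on which both \cite{BJ} and this paper rest. To our knowledge \cite{BJ} contains the only earlier proof of Theorem \ref{A}.

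Several arguments below are adapted from \cite{BJ}. These are the two gluing lemmas (\ref{unique} and \ref{pass}), the use of signed permutations for sections of a conic bundle, the slices in Proposition \ref{special}, and the treatment of genus $12$. Theorem \ref{conic} extends their result for elementary conic bundles with irreducible discriminant and base curves of arithmetic genus zero. The idea of Proposition \ref{criterion} is due to Jovinelly, Lehmann and Tanimoto \cite{JLT}; see also \cite{BJ}. The first half of Proposition \ref{fibres} is in \cite{BLRT} for very ample $-K_X$, and Gao \cite{Gao} recently classified the surfaces that arise in its proof.

\section{Background and Notation}\label{s2}

Until stated otherwise, $X$ is a smooth complex Fano threefold that is not a product. The group $H_2(X,\mathbb Z)$ is torsion free. We use the classification \cite{IP,MM81} with the numbering of Mori and Mukai, in which $4.13$ is the type added in their erratum. Extremal rays are listed in \cite{Mat}. We write $Q$ for the smooth quadric and $V_k$ for the threefold of Picard rank one, index two and degree $k$.

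The following facts are standard \cite[II.3]{Kol}. A family of degree $d$ has dimension $d$. Its general member avoids any given subset of codimension two, and meets any given divisor transversally at general points. That member is either a birational immersion or a multiple cover of a conic, which is Theorem \ref{B}(3). Two points of a very free curve can be moved independently. Hence a general very free curve is embedded, remains embedded under a double cover $X\to Y$, and maps birationally to its image in the base of a fibration in curves.

A chain of free curves is a smooth point of $\Mbar_{0,0}(X)$, and its nodes can be smoothed independently. A family containing such a chain also contains a chain in which the families of the components appear in any other order. It also contains one in which a component is replaced by a free chain from its own family \cite[\S5]{LT19}.

Since $X$ has no small extremal contraction, a prime divisor is nef unless it is the exceptional divisor of an extremal contraction. In particular:
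\begin{equation}\label{star}
\text{\parbox{.85\textwidth}{no nonconstant rational map is constant on the general members of a family whose class is interior to $\NE(X)$.}}
\end{equation}

\begin{thm}[Mori--Mukai \cite{MM83,MM85}]\label{MM}
Every contraction of $X$ onto a surface factors through a conic bundle $\pi:X\to S$, and $S$ is $\PP^2$, $\PP^1\times\PP^1$ or $\mathbb F_1$. The discriminant $\Delta$ is nodal. The prime curves with reducible preimage are smooth connected components $\Delta_1,\dots,\Delta_r$ of $\Delta$. Over the rest $\Delta_0$, the double cover that parametrizes components of fibres is branched exactly at the branches of the nodes. On $\mathbb F_1$ the curve $\Delta_0$ misses the negative section.

If $\rho(X)\geq2$ and $X$ is not of type $2.1$, then $-K_X$ is a sum of two nonzero base point free divisors.
\end{thm}

\begin{thm}[{\cite[Theorems 1.4 and 5.4, \S4, \S6]{BLRT}}]\label{BLRT}
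\leavevmode
\begin{enumerate}
\item Let $g:Y\to X$ be generically finite of degree at least $2$, with $Y$ smooth and projective. Then $K_Y-g^*K_X$ has positive Iitaka dimension.
\item Suppose $X$ has no $E5$ divisor, that is, $X$ is not of type $2.28$, $2.36$, $3.9$, $3.14$, $3.22$ or $3.29$. Then every family of degree at least $5$ contains a chain of two free curves, and lines move in dimension one.
\end{enumerate}
\end{thm}

\begin{thm}[{\cite{Tes}, \cite[Theorem 6.6]{BLRT2}, \cite[Theorem 6.2]{LT17}}]\label{surf}
On a del Pezzo surface, a class of degree at least $3$ carries at most one birational family. The curves of that family through a general point form an irreducible variety.
\end{thm}

Let $X'\to X$ be a blow-up of Fano threefolds. General free curves avoid the centre, so the families of class $\alpha$ correspond to those of the pulled back class. One class is good exactly when the other is, because a nonzero nef divisor on $X'$ pushes forward to a nonzero movable divisor. Thus \emph{Theorem \ref{B}(1) for $X'$ implies it for $X$}.

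\subsection{Deformation Theory}
Suppose $X$ has no $E5$ divisor. Let $\ell$ be a general member of an irreducible curve of lines, sweeping out a surface $D_\ell$. The pullback of $T_X$ to $\ell$ is $T^+\oplus\OO(-c)$, where $c\geq1$ and $T^+$ is globally generated and generically tangent to $D_\ell$. We call $\ell$ \emph{tame} if $c\leq2$.

\begin{lem}\label{line}
The line $\ell$ is tame unless $X$ has type $2.1$ and $D_\ell$ is a singular fibre of the del Pezzo fibration. If $\ell$ is tame and $C,C'$ are general free curves meeting it, then $C\cup\ell$ and $C\cup\ell\cup C'$ are smooth points of $\Mbar_{0,0}(X)$, and $C\cup\ell$ lies in a birational family.
\end{lem}

\begin{proof}
Outside type $2.1$ the anticanonical map is a finite morphism to $\PP^N$. It is generically unramified on $D_\ell$, so $T^+$ is a subsheaf of $\OO(2)\oplus\OO(1)^{N-1}$. Hence $c=\deg T^+-1\leq2$. In type $2.1$ a line is a fibre of the exceptional divisor or lies in a del Pezzo fibre. In a smooth fibre it is a $(-1)$-curve or a nodal or cuspidal anticanonical curve, and again $c\leq2$.

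The obstructions to deforming the union form a quotient of $H^1(\OO(-c))$. As $C$ is transverse to $D_\ell$, smoothing the node kills the class that is Serre dual to evaluation at the node; compare \cite[Lemma 2.6]{GHS}. For $c\leq2$ nothing remains. The unions $C\cup\ell$ have codimension one, so they deform to irreducible free curves. These are birational because $\ell$ has multiplicity one.
\end{proof}

\section{Very Free Curves}\label{s3}

\begin{prop}\label{fibres}
Let $M$ be a birational family of good class and degree $d$. The curves of $M$ through a general point form an irreducible variety. If $d\geq4$, the general member is very free.
\end{prop}

\begin{proof}
Suppose the first claim fails. Let $g:Y\to X$ resolve the finite part of the Stein factorization of the evaluation map. The general curve $C$ lifts to $Y$ and moves there in dimension $d$, so the ramification divisor $R$ satisfies $R\cdot C=0$. By Theorem \ref{BLRT}(1) a multiple of $R$ moves. After blowing up, we get a fibration of $Y$ over a curve that contracts $C$.

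On a general fibre $S$ we have $-K_S\cdot C=d\geq3$, so $C$ is nef and big. The effective divisor $R|_S=K_S-g^*K_X$ is orthogonal to $C$ and therefore has negative definite support. If it is nonzero, it is negative on one of its components. That component is a $(-1)$-curve contracted by $g$. Contract it, and continue until $R|_S$ has disappeared. After an \'etale base change this can be done in the whole fibration, and $g$ descends to a map that is \'etale along the general fibre $S_1$. We obtain a weak del Pezzo surface $\nu:S_1\to X$ with
\[0\to T_{S_1}\to\nu^*T_X\to\OO\to0.\]
The divisor $D=\nu_*S_1$ moves, so it is nef. Writing $c_i=c_i(X)$, we have $c_1^2D=K_{S_1}^2\leq9$, and $(c_1^2+c_2)D=12$ by Noether's formula. Hence
\begin{equation}\label{RR}
\chi(nD)=1+n+\tfrac14(c_1D^2)n^2+\tfrac16D^3n^3 .
\end{equation}

If $D^2\equiv0$, then $\nu(S_1)$ is a del Pezzo fibre, and the class of $C$ is not interior.

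If $D^2\not\equiv0$ and $D^3=0$, then $D$ is the pullback of a nef and big divisor $\Lambda$ from the base of a conic bundle. Comparing linear terms in \eqref{RR} gives $-K\cdot\Lambda=2$. As $K^2\geq8$ on the base, this contradicts the Hodge index theorem.

If $D$ is big, Kawamata--Viehweg vanishing gives $\chi(-D)\leq0$, so $D^3\geq\frac32c_1D^2$. The numbers $c_1^{3-i}D^i$ are log-concave, so $9\geq c_1^2D\geq\frac32c_1^3$. Thus $c_1^3\leq6$, and $X$ has rank and index one or has type $2.1$ or $2.2$. In the first case $c_2D\geq24$, which is too large. In the others $D=iF+jH$ with $i\geq0$ and $j\geq1$, where $F$ is the del Pezzo fibre and $H$ comes from the ample generator of $V_1$ or $\PP^2$. The linear coefficient of $\chi(nD)$ is then $i+\frac43j$ or $i+\frac32j$, contradicting \eqref{RR}. This proves the first claim.

Now let $d\geq4$ and suppose $C$ is not very free. The curves through a general point $x$ sweep out an irreducible surface $S_x$. Those that also pass through a general $y\in S_x$ move in dimension $d-3\geq1$, so $S_y=S_x$. The map $x\mapsto S_x$ contradicts \eqref{star}.
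\end{proof}

\begin{lem}\label{embed}
A general free cubic of good class is embedded. If $X$ has rank and index one, its anticanonical image is a twisted cubic.
\end{lem}

\begin{proof}
If $\rho(X)\geq2$, some base point free divisor has degree one on the curve. This follows from Theorem \ref{MM}, and in type $2.1$ the del Pezzo fibre serves. The case $X=Q$ is clear.

Let $X$ have rank one, index one and genus $g$. We must exclude singular plane cubics. This is immediate if the anticanonical image is cut out by quadrics, since it contains no plane. That covers $g\geq5$ and the double quadric. On a quartic, plane cubics are residual to lines. For $g=4$ they are cut by planes lying in the quadric. In both cases they form three-dimensional systems whose general members are smooth, so the singular ones are too few.

For $g=2$, consider the planes of $\PP^3$ over which our curves lie. They are not general, since by Noether--Lefschetz a very general double plane in $X$ has no curve of odd degree. They do not form a surface, since the general one would give a K3 surface with at most a node that is covered by rational curves. So finitely many pass through a general point. By Proposition \ref{fibres} all curves through that point lie over the same one, which contradicts \eqref{star}.
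\end{proof}

This proves Theorem \ref{B}(2). A very free curve has good class and degree at least $4$, and it lies in a birational family. So Theorem \ref{B} implies Theorem \ref{A} when $X$ is not a product. A map to $\PP^1\times S$ is very free exactly when both of its projections are, so for products Theorem \ref{A} follows from Theorem \ref{surf}. It remains to prove, for good $\alpha$, the statement
\[P(\alpha):\quad\text{there is exactly one birational family of class }\alpha.\]

\section{Gluing Families of Free Curves}\label{s4}

In this section $X$ has no $E5$ divisor. A family $M$ is a \emph{sum} of $N$ and $N'$ if it contains a free chain with one component from each. We then call $N$ a \emph{summand} and $N'$ its \emph{complement}. Since chains can be refined and reordered, a summand of a summand is a summand. A \emph{good family} is a birational family of good class. A \emph{vertical cubic} is a free cubic in a fibre of a del Pezzo fibration. Every del Pezzo fibration used below has reduced fibres.

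\begin{lem}\label{unique}
The sum of $N$ and $N'$ is unique if $N$ is good. It is also unique if $N$ consists of vertical cubics for a fibration with reduced fibres that does not contract $N'$.
\end{lem}

\begin{proof}
Let $C'\in N'$ be general. It suffices to show that the curves of $N$ through a variable general point of $C'$ form an irreducible variety. In the first case this follows from Proposition \ref{fibres}. In the second, Theorem \ref{surf} shows that the Stein factorization of the evaluation map of $N$ is birational to $X\times_{\PP^1}B$ for a curve $B\to\PP^1$. The curve $C'$ is transverse to the fibres over the branch points of $B$. Two covers of $\PP^1$ with disjoint branch loci have irreducible fibre product, so $C'\times_{\PP^1}B$ is irreducible.
\end{proof}

\begin{lem}[Passing a line]\label{pass}
Let $M$ be the only sum of $N$ and $N'$. Suppose $N$ contains $C\cup\ell$, where $C$ is general in a family $N_1$ and $\ell$ is tame. If a general $C'\in N'$ meets $\ell$, then $M$ is a sum of $N_1$ and the family containing $\ell\cup C'$. Such a $C'$ exists whenever $D_\ell\cdot C'>0$.
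\end{lem}

\begin{proof}
The chain $C\cup\ell\cup C'$ is a smooth point of moduli. Each node persists along a divisor, while such chains have codimension two. So either node can be smoothed alone. One smoothing is a free chain from $N$ and $N'$, which lies in $M$. The other is the chain we want.
\end{proof}

\begin{cor}\label{split}
Suppose $P(\beta)$ holds and $M_\beta$ is a summand of a family $M$ of class $\alpha$. Then every birational family of class $\gamma$ is a summand of $M$, provided $\beta-\gamma$ is either
\begin{enumerate}
\item the class of a birational family, or
\item the class of a tame line $\ell$ with $D_\ell\cdot\gamma>0$ and $D_\ell\cdot(\alpha-\beta)>0$.
\end{enumerate}
\end{cor}

\begin{proof}
In (1), glue two curves with distinct images; when both come from one family of conics, this is possible by \eqref{star}. The result smooths to a birational curve, so it lies in $M_\beta$. For (2), use Lemmas \ref{line}, \ref{unique} and \ref{pass}.
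\end{proof}

A \emph{piece} is a family of conics, a family of vertical cubics, or a good family of degree at most $4$.

\begin{lem}\label{pieces}
A good family $M$ of degree at least $5$ contains a chain of two or more pieces. It has a good summand if one piece is good, or if there are at least three pieces and two of them have interior sum.
\end{lem}

\begin{proof}
Apply Theorem \ref{BLRT}(2) repeatedly, and break multiple covers into conics. A birational family whose class is not interior consists of conic bundle fibres or lies in del Pezzo fibres. On a del Pezzo surface, a free curve of degree $d\geq4$ breaks into two free curves. To see this, apply bend-and-break with $d-2$ general points fixed, noting that a component through $k\geq1$ of them has degree at least $k+1$. This proves the first claim.

For the second, make the two pieces adjacent and smooth them. The result is good unless they are conics of one interior class. In that case use a piece of another class if there is one. Otherwise some two adjacent conics have distinct images, since $M$ is birational, and we smooth those.
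\end{proof}

\begin{lem}\label{anchor}
Let $N$ be a birational family of class $\gamma$. Suppose $\alpha-\gamma$ is good and $P(\alpha-\gamma)$ holds. If $N$ is a summand of every birational family of class $\alpha$, then $P(\alpha)$ holds.
\end{lem}

\begin{proof}
The unique sum of $M_{\alpha-\gamma}$ and $N$ is a birational family of class $\alpha$. Let $M$ be any such family. We are done if the complement of $N$ in $M$ is birational. If not, $M$ contains a chain $C\cup C_1\cup\dots\cup C_k$, with $C\in N$ and with the $C_i$ conics of interior class that share an image. The image of $C$ is different, so $C\cup C_1$ lies in a good family. By Lemma \ref{unique} we can reattach $C_2,\dots,C_k$ one at a time with distinct images and stay in $M$. The complement is now birational.
\end{proof}

We call such an $N$ an \emph{anchor} for $\alpha$.

\section{Monodromy of Conic Bundles}\label{s5}

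A class $\alpha$ is \emph{submersive} if $-K_{X/S}\cdot\alpha\geq-1$ for some conic bundle $\pi:X\to S$.

\begin{thm}\label{conic}
An integral nef class that is interior to $\NE(X)$ and submersive carries exactly one family, and that family is birational.
\end{thm}

\begin{proof}
Put $n=-K_{X/S}\cdot\alpha$. The class $\beta=\pi_*\alpha$ is nef and big. Let $U$ be the space of very free maps $u:\PP^1\to S$ of class $\beta$. In Cox coordinates such a map is a tuple of binary forms, and evaluation at two points is linear. Hence $U$ is irreducible, and so are the fibres of evaluation at two distinct points.

\emph{Step 1: reduction to monodromy.}
A general member $f$ of a family of class $\alpha$ avoids the critical locus of $\pi$, and $H^1(f^*T_{X/S})=0$. So the family dominates $U$, and in particular it is birational. For general $u$ the surface $X_u=X\times_S\PP^1$ is smooth, with a two-component fibre at each point of $u^{-1}(\Delta)$. The lifts of $u$ are sections of $X_u$ of self-intersection $n$.

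A \emph{marking} is a choice of one component in each singular fibre. A section determines the marking of components that it meets. Sections with a given marking and self-intersection are linearly equivalent, so they form an open subset of a projective space. Changing a marking in one fibre changes the parity of the self-intersection.

Write $\pi^*\Delta_i=E_i+E_i'$ for $i\geq1$. A section of class $\alpha$ chooses $E_i$ exactly $E_i\cdot\alpha$ times. So the markings of two such sections differ by a permutation over each $\Delta_i$ and an even number of changes over $\Delta_0$. For uniqueness we must realize these operations by monodromy over $U$.

\emph{Step 2: the monodromy.}
Two-point evaluation has irreducible fibres. So monodromy is transitive on pairs of components of distinct singular fibres, subject only to their lying in prescribed components of $\pi^{-1}(\Delta)$.

Some $u$ passes through any given node of $\Delta$. Some $u$ is tangent to, and not contained in, any given component $\Delta'$ with $\beta\cdot\Delta'\geq2$. To find these, translate by an automorphism of $S$, or for the negative section of $\mathbb F_1$ give its Cox form a double root. Each condition defines a divisor in $U$ whose conormal direction is a functional on the fibre of $u^*T_S$ at the point concerned. Since $u$ is very free, functionals at distinct points are independent. So the general map in such a divisor has just one non-transverse point, of multiplicity two. A loop around a tangency exchanges two singular fibres and has order two. A loop around a node makes a \emph{double change}: it interchanges the components in each of two fibres. Both fix everything else.

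By transitivity we get every transposition over $\Delta_i$ for $i\geq1$. Next, $\Delta_0$ is connected. Indeed, by the description of its double cover, each connected component has positive arithmetic genus. Such a curve is linearly equivalent to $-K_S$ plus an effective divisor, so it is big, and two big curves meet.

If $\Delta_0$ is smooth, transitivity lets us exchange any two fibres over it in both possible ways. The product of the two exchanges is a double change. If $\Delta_0$ is singular, we get the double change for any two fibres that lie over the components meeting at a node. Every component of $\Delta_0$ meets $u$, so in both cases we generate all even changes.

\emph{Step 3: existence.}
Choose a marking with the right numbers $E_i\cdot\alpha$. The classes of fibre degree one with this marking push forward to $\alpha$ plus multiples of the fibre, and we want the one with $\sigma^2=n$. If $\Delta_0\neq\emptyset$ we can adjust the parity to get it. If $\Delta_0=\emptyset$, then $\pi$ is birational to a $\PP^1$-bundle over $S$ and has a rational section. The multiples are then integers, and $\sigma$ again exists.

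Contract the components that are not marked. Then $\sigma$ is pulled back from a Hirzebruch surface. If it is nef there, it is represented by moving sections, and these cover $X$ as $u$ varies. Otherwise $\sigma\cdot\sigma_0<0$, where $\sigma_0$ is the strict transform of the negative section.

Suppose the curves $\sigma_0$ sweep out only a prime divisor $D$. We claim that $D\to S$ stays irreducible over a general $u$; compare \cite{Kol15}. Fix a general value of $u(0)$. The pullback of $D$ to the universal curve is irreducible, by two-point irreducibility, and it is trivial along the section $0$. So its monodromy is already transitive on the general curve. Thus $D|_{X_u}=\sigma_0$, and $D\cdot\alpha<0$, which is impossible.

So the curves $\sigma_0$ cover $X$ and are free. Since they also dominate $U$, we get $H^1(N_{\sigma_0/X_u})=0$, that is, $\sigma_0^2\geq-1$. The Hirzebruch surface is then $\mathbb F_1$, and $\sigma^2\geq-1$ forces $\sigma=\sigma_0$.
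\end{proof}

\section{Cubics, Quartics and Specialization}\label{s6}

In this section $\alpha$ is a good class of degree $d\in\{3,4\}$, and the smooth threefolds have no $E5$ divisor.

\subsection{Special Threefolds}

\begin{prop}\label{special}
If the general threefold of a deformation type has at most one birational family of class $\alpha$, then so does every smooth threefold $X_0$ of that type. For type $2.1$ and $d=4$, we assume that this is already known for cubics.
\end{prop}

\begin{proof}
Deform $X_0$ to general threefolds $X_t$ over a disc. Choose a general section $x_t\in X_t$ and general planes $\Pi_t\subset T_{x_t}X_t$. Let $Z_t$ be the closure of the set of pointed birational free curves of class $\alpha$ through $x_t$, required also to be tangent to $\Pi_t$ if $d=4$. It is an irreducible curve, by Proposition \ref{fibres} and Bertini's theorem. Its limit $Z_0$ is therefore connected. Free curves deform, so $Z_0$ meets every birational family on $X_0$. It suffices to show that each map in $Z_0$ lies on only one component of $\Mbar_{0,0}(X_0)$.

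All rational curves of degree at most $4$ through $x_0$ are free. The conics among them are finite in number and immersed, so none is tangent to $\Pi_0$. The cubics among them are unramified over $x_0$, since ramified free cubics move in dimension at most two. So a map in $Z_0$ is either a tree of free curves or a union $C\cup\ell$ of a line and a free curve. In the second case $C$ is general in its family, because $(x_0,\Pi_0)$ is general. Lemma \ref{line} applies if $\ell$ is tame, and the next lemma applies if it is not.
\end{proof}

\begin{lem}\label{cone}
Let $X$ have type $2.1$. Let $N$ be a family of sections of the del Pezzo fibration, either of degree $2$ or the only one of degree $3$. If a general $C\in N$ meets a line $\ell$ that is not tame, then $C\cup\ell$ lies on only one component of $\Mbar_{0,0}(X)$.
\end{lem}

\begin{proof}
We show that the moduli space has two branches at $C\cup\ell$ and that they are exchanged as $C$ varies. Write $X$ as the blow-up of
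\[V=\{z^2=y^3+A(w,x,t)y+B(w,x,t)\}\subset\PP(1,1,1,2,3)\]
along $\Gamma=\{w=t=0\}$, with $D_\ell=\{t=0\}$. A Du Val del Pezzo surface is not covered by lines, so this Weierstrass model of $D_\ell$ is not minimal. After a change of coordinates, $D_\ell$ is the cone $z^2=x^6h(y/x^2)$ over the elliptic curve
\[\Gamma:\ Z^2=h(Y)=Y^3+aY+b.\]
Its rulings are the deformations of $\ell$. The \emph{trace} of a section is the point of $\Gamma$ whose ruling it meets. Set $w=1$ and give $x,y,z,t$ the weights $1,2,3,6$. As $V$ is smooth at the vertex, we may scale $t$ so that its equation is
\begin{equation}\label{model}
z^2-x^6h(y/x^2)=t\,(1+\text{terms of positive weight}).
\end{equation}

\emph{Step 1: a double cover of $\Gamma$.}
Put $g=\sqrt h$ and $y=Yx^2+y_1x+y_0$, where $h(Y)\neq0$. There is a unique cubic $z=g(Y)x^3+\cdots$ with
\[z^2-x^6h(y/x^2)=q_4x^2+q_5x+q_6 .\]
Here $q_i$ has weight $i$ when $y_1,y_0$ have weights $1,2$. By Taylor's formula, $q_4$ is a unit times $12g''y_0^2+12g'''y_0y_1^2+g''''y_1^4$. Consider the equation
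\begin{equation}\label{rho}
12g''\rho^2+12g'''\rho+g''''=0
\end{equation}
for $\rho=y_0/y_1^2$. We have $g''=\psi/4g^3$, where $\psi=2hh''-h'^2$ and $\psi'=12h$. So the zeros of $\psi$ are simple and are not zeros of $h$.

A root $\rho(Y)$ has at most simple poles, and only at these zeros. Its residue is $0$ or $-1$ at a zero of $\psi$. At each of the three zeros of $h$, the two roots have residues $\frac14$ and $\frac54$. At infinity $\rho\sim\frac1{4Y}$. If $\rho$ were rational, the residue theorem would give $\frac34\equiv\frac14\pmod{\mathbb Z}$. So \eqref{rho} defines a connected double cover of the $Y$-line, unramified over the zeros of $h$. Its pullback $\Gamma'\to\Gamma$ is connected and ramified, so $\Gamma'$ has genus at least $2$.

\emph{Step 2: the trace $N\dashrightarrow\Gamma$ does not lift to $\Gamma'$.}
Suppose $N$ has degree $3$. Fix a pencil of conics in a general del Pezzo fibre. For $p\in\Gamma$, glue the exceptional curve over $p$ to the conic of the pencil that it meets. This gives a curve of generically smooth points of $N$ on which the trace is birational. So there is no lift.

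Suppose $N$ has degree $2$. Its general member is given by $t=s_1+s_2x$ and polynomials $y,z$ in $x$ of degrees $2,3$. A free conic cannot move with a point fixed, so it is not a ruling of a cone. Hence $(s_1,s_2)$ is general, and the curve is one of the $240$ lines on the corresponding del Pezzo surface. It suffices to show that the pairs consisting of such a line and a lift of its trace form a connected cover of the $(s_1,s_2)$-plane.

Weighted rescaling preserves traces and makes the terms of positive weight in \eqref{model} arbitrarily small. Connectedness of an unramified cover persists under small deformation. So we may drop those terms; the surface $(s_1,s_2)=(1,0)$ is then still smooth. The equations become $q_4=0$, $s_2=q_5$, $s_1=q_6$. Comparing coefficients shows that the solutions with $h(Y)=0$ form only a curve. So the lines are parametrized birationally by $\{q_4=0\}$, an irreducible surface whose quotient by $\mathbb G_m$ is birational to $\Gamma'$.

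With $v=1/x$, the map $v\mapsto(y/x^2,z/x^3)$ parametrizes a plane cubic whose equation has a pole of order six at the origin of $\Gamma$. The equation of $\Gamma$ pulls back to $s_2v^5+s_1v^6$. So this cubic meets $\Gamma$ five times at $p=(Y,g(Y))$ and once at the trace, and the trace is $-5p$. A lift would give a self-map of $\Gamma'$ of degree $25$, which does not exist.

\emph{Step 3: the two branches.}
Lines near $\ell$ lie in fibres $t=s_1$. Eliminating $z$ and $s_1$ from \eqref{model} presents their moduli space by two equations in $Y,y_1,y_0$. The first, $\kappa_1$, has lowest weight part $q_4$. The second, $\kappa_2$, has weight at least $5$. In particular $c=3$.

Let $\epsilon$ be the smoothing parameter of the node of $C\cup\ell$. Since $C$ is free, the locus $\epsilon=0$ is smooth over the space of lines. So $\Mbar_{0,0}(X)$ is locally cut out in a smooth space by two equations $\kappa_i+\epsilon v_i$. As in Lemma \ref{line}, $(v_1,v_2)$ represents evaluation at the node in $H^1(\OO(-3))=H^0(\OO(1))^*$. The node is a general point of $\ell$, so $v_2\neq0$.

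Eliminating $\epsilon$, which acquires weight at least $5$, leaves a hypersurface with lowest weight part $q_4$. It has two branches. The limit of $y_0/y_1^2$ identifies them with the two points of $\Gamma'$ over the trace of $C$. By Step 2 they are exchanged as $C$ varies.
\end{proof}

\subsection{General Threefolds}
Let $G$ be a smooth variety and $B$ an affine space of sections of a vector bundle $\mathcal V$ on $G$. Suppose their zero loci are dense open subsets of threefolds $X_b$ that form a projective family, and that these include the general threefold of a deformation type. We call $B$ \emph{mild} if, outside codimension two, the family is flat and $X_b$ is Fano with terminal Gorenstein singularities. Complete intersections of very ample divisors give mild spaces, and so do double covers branched along very ample divisors. In both cases the general point of a discriminant divisor gives a nodal threefold.

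\begin{prop}\label{criterion}
Let $B$ be mild and $b\in B$ general. Suppose the general members $f$ of all birational families of class $\alpha$ on $X_b$ lie in one irreducible open subset of $\Mor(\PP^1,G)$, and that $B\to H^0(f^*\mathcal V)$ is onto for each of them. Then every smooth threefold of this type has at most one birational family of class $\alpha$, with the proviso of Proposition \ref{special} in type $2.1$.
\end{prop}

\begin{proof}
The pairs $(b,f)$ in question form an open subset of an affine bundle over an irreducible base. So monodromy over $B$ permutes the families transitively. The monodromy group is generated by loops around general points of the discriminant, and we show that such a loop fixes each family.

Let $X_0$ be the singular fibre. A rational curve through a general point of $X_0$ has degree at least $2$ on a resolution. If it meets a singular point, its degree on $X_0$ is larger than on the resolution, because the discrepancies are positive integers.

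For $d=3$, take a member of the family through a general point and tangent there to a general plane, and specialize it to $X_0$. No conic on the resolution meets these conditions, so the limit is a free cubic in the smooth locus. For $d=4$, use two general points instead. Conics through the two points are disjoint, so one component contains both and is very free on the resolution. The limit is thus a free quartic in the smooth locus. In either case the relative moduli space is smooth over the disc at the limit, so the loop fixes the family. Now apply Proposition \ref{special}.
\end{proof}

To check surjectivity we use one observation. If $W\subset H^0(\PP^1,\OO(n))$ is base point free, the kernel of $W\otimes\OO\to\OO(n)$ has only negative summands. Hence
\begin{equation}\label{mult}
W\cdot H^0(\OO(k))=H^0(\OO(n+k))\qquad\text{for }k\geq n+1-\dim W.
\end{equation}

\section{Proof of Theorem \ref{B}}\label{s7}

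For the following types there are conic bundles whose divisors $R_i=-K_{X/S_i}$ have a positive combination that is effective or zero. Every nef class is then submersive, so Theorem \ref{conic} proves $P(\alpha)$ for all good $\alpha$. Below, $H$ and $H_i$ are hyperplane classes, $E$, $E_i$, $E_p$ are total transforms of exceptional divisors, and $W\subset\PP^2\times\PP^2$ is the flag variety.

\begin{itemize}
\item $3.9$, $3.14$, $3.22$, $3.29$, $4.2$, $4.5$, $5.2$. Each arises from a $\PP^1$-bundle with two disjoint sections by blowing up curves in those sections. Then $R$ is the sum of their strict transforms.
\item $3.13$, the blow-up of $W$ along a curve of bidegree $(2,2)$. The divisors $H_1$, $H_2$, $H_1+H_2-E$ give conic bundles over $\PP^2$, with $R_1+R_2+R_3=0$.
\item $3.16$, the blow-up of $p\in\PP^3$ and a twisted cubic through $p$. The divisors $H-E_p$ and $2H-E_p-E$ give $2R_1+R_2=3E_p$.
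\item $3.20$, the blow-up of two lines in $Q$. The divisors $H-E_i$ give $R_1+R_2=E_1+E_2$.
\item $3.23$, the blow-up of $p\in\PP^3$ and a conic through $p$. The divisor $H-E_p$ gives $R=(H-E_p-E)+2E_p$.
\item $4.1$, a divisor of degree $(1,1,1,1)$ in $(\PP^1)^4$. Projections to complementary pairs of factors give $R_1+R_2=0$.
\item $4.8$, $4.6$, $4.3$, $4.13$, the blow-ups of $(\PP^1)^3$ along curves of degree $(1,1,k)$ with $0\leq k\leq3$. Forgetting the first or the second factor gives $R_1+R_2=2(H_1+H_2-E)$.
\item $4.7$, the blow-up of $W$ along a fibre of each projection. The two maps to $\mathbb F_1$ give $R_1+R_2=(H_1-E_1)+(H_2-E_2)$.
\item $5.1$, the blow-up of $Q$ at three points and then along the conic through them. Projection from two of the points gives a conic bundle over $\mathbb F_1$ with $R=E_i+E_j-E_k$. The three sum to $E_1+E_2+E_3$.
\end{itemize}

The theorem passes to blow-downs. This settles all remaining types of rank four, and many others, through the contractions
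\begin{gather*}
5.1\to4.4\to3.18,\ 3.19;\qquad 3.18\to2.30,\ 2.33;\qquad 2.30\to\PP^3,\ Q;\\
5.2\to4.9,\ 4.11,\ 4.12;\qquad 4.9\to3.25,\ 3.26;\qquad 4.12\to3.30;\\
4.2\to3.31;\qquad 4.3\to3.17;\qquad 4.5\to3.21;\qquad 4.7\to3.24;\\
3.9\to2.36;\qquad 3.13\to2.32;\qquad 3.14\to2.28,\ 2.35.
\end{gather*}
Types $2.18$ and $2.24$ will follow in the same way from $3.4$ and $3.8$.

The types that are left have no $E5$ divisor. For each we prove $P(\alpha)$ by induction on the degree $d$. We may assume that $\alpha$ is not submersive. We treat $d\leq4$ directly, and for $d\geq5$ we find an anchor. Throughout, $M$ denotes an arbitrary birational family of class $\alpha$. Rank three uses the results for $2.25$, $2.27$ and $2.29$, and rank two uses rank one. There is no dependence in the other direction.

\section{Picard Rank 3}

\subsection*{3.1}
Here $X$ is a double cover of $(\PP^1)^3$. A good class is a triple $(a_1,a_2,a_3)$ of positive degrees, and $d=a_1+a_2+a_3$. The three conic bundles have relative degrees $a_i-a_j-a_k\leq-2$, so every $a_i\geq2$. We show that $M_{(1,1,1)}$ is an anchor.

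We first find a good summand, assuming that no piece is good. If there are only two pieces, they have classes $(2,1,0)$ and $(0,1,2)$ up to symmetry. The first is a cubic on a quartic del Pezzo surface. It splits off five lines, leaving five different conic classes, and at most one of these is $(2,0,0)$. So we can pass a line of class $(1,0,0)$, and the complement becomes good.

If there are more pieces, Lemma \ref{pieces} applies unless all of them are conic bundle fibres. In that case fibres of two different bundles add up to the anticanonical class of a quartic del Pezzo surface. By Theorem \ref{surf} they can be replaced by two conics of class $(1,1,0)$, and Lemma \ref{pieces} applies.

Now pass lines from the good summand until its class is $(1,1,1)$. The discriminants are ample, so a line of the $i$-th coordinate class can be passed unless the complement is a multiple of that class. If it is, pass a line of another class first.

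\subsection*{3.2 and 3.4}
There are del Pezzo fibrations with fibres $F$ and $F'$, which together give a conic bundle over $\PP^1\times\PP^1$. There is one exceptional divisor $E$, and $-K_X=F+2F'+E$. The nef classes are the triples $(a,b,e)=(F\cdot\alpha,F'\cdot\alpha,E\cdot\alpha)\in\mathbb N^3$, and the good ones have $a,b\geq1$. The relative degree is $e-a$, so $a\geq e+2$.

The surface $F$ is a quadric blown up at two points, and its rulings are conics of class $\gamma=(0,1,0)$. The classes $(1,0,0)$ and $(0,0,1)$ are represented by lines whose surfaces are nef and are not fibres in $|F|$. A nef divisor orthogonal to $\gamma$ is a multiple of $F$. So these surfaces are positive on every nef class with $b\geq1$. By gluing, each such class carries a birational family.

Suppose $b\geq2$. A piece that is not good has $b=0$, or has $a=0$ and $b=1$. So Lemma \ref{pieces} gives a good summand. If it has $b\geq2$, then any family of class $\gamma$ splits off by Corollary \ref{split}(1). If it has $b=1$, pass its lines of class $(0,0,1)$ and then those of class $(1,0,0)$. Thus any family of class $\gamma$ is an anchor.

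Suppose $b=1$. In type $3.4$ the conic bundle over $\mathbb F_1$ has relative degree $a-b-e>0$, so $X$ has type $3.2$. Then $F'$ is a cubic surface, and the lines of class $(1,0,0)$ in it are those disjoint from the line $E\cap F'$.

Let $a\geq3$. We show that any family of class $(2,0,0)$ is an anchor. Some piece lies in the fibres $F'$. If it is a cubic, its class there is $-K_{F'}$ or the pullback of a line in $\PP^2$. Either one splits off a line disjoint from $E$, which we pass. So we may assume the piece is a conic. Its complement is good. If the complement has first coordinate at least $2$, apply Corollary \ref{split}(1).

Otherwise the conic has class $(2,0,0)$. It lies in one of the ten conic classes $\delta$ of the quartic del Pezzo surface obtained by contracting $E\cap F'$. If $\delta\cdot\delta'=1$, then $\delta+\ell=\delta'+\ell'$ is the class of a free cubic for suitable lines $\ell,\ell'$. Passing $\ell$ in from the complement and $\ell'$ back out replaces $\delta$ by $\delta'$. These moves connect all ten classes.

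There remains the quartic class $(2,1,0)$. The open set $X\setminus E$ is a hypersurface $q_2+q_1+q_0=0$ in the total space of $\OO(1,1)^{\oplus2}$. Here $q_i$ has degree $i$ in the fibre coordinates and coefficients in $\OO(2-i,3-i)$. Fix a general $q_2$, which makes $X$ smooth along $E$, and vary $q_1$ and $q_0$. The resulting linear system is very ample on the total space, so we have a mild space. The sections $q_0$ restrict onto $H^0(\OO(8))$ by \eqref{mult}. Proposition \ref{criterion} applies.

\subsection*{3.6 and 3.10}
Type $3.10$ is the blow-up of $Q$ along two conics. Type $3.6$ is the blow-up of $\PP^3$ along a line and an elliptic quartic. Write $(n,m_1,m_2)=(H\cdot\alpha,E_1\cdot\alpha,E_2\cdot\alpha)$. If some $m_i=0$, we contract $E_i$ and land in type $2.25$, $2.29$ or $2.33$. So let $m_1,m_2\geq1$.

In $3.10$ the nef classes satisfy $0\leq m_i\leq n$, and the conic bundle over $\PP^1\times\PP^1$ has relative degree $m_1+m_2-n\leq-2$. Some piece therefore has negative relative degree. The only such class of degree at most $4$ is $(1,0,0)$. So the family of lines of $Q$ is an anchor.

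In $3.6$ the nef classes satisfy $0\leq m_1\leq n$ and $0\leq m_2\leq2n$, and the relative degree is $m_1+m_2-2n\leq-2$. A piece of negative relative degree has class $(1,0,0)$, $(1,0,1)$ or $(1,1,0)$. The first two are good and the third is a vertical cubic. Passing exceptional curves, over the quartic first, turns each into $(1,1,1)$. So the irreducible family of lines of $\PP^3$ joining the two centres is an anchor.

\subsection*{Blow-ups of $\PP^1\times\PP^2$}
The last seven types are blow-ups of $\PP^1\times\PP^2$ along a curve $\Gamma$ of bidegree $(d_1,d_2)$ that embeds in $\PP^2$. Write $(a,b,m)=(H_1\cdot\alpha,H_2\cdot\alpha,E\cdot\alpha)$, so $d=2a+3b-m$. The nef cone is given by $a\geq0$, $0\leq m\leq d_2b$, and at most one more inequality:
\[
\begin{array}{c|c|c}
\text{type}&(d_1,d_2)&\text{inequality}\\\hline
3.15,\ 3.11&(2,2),\ (2,3)&m\leq a+b\\
3.12,\ 3.7&(3,2),\ (3,3)&2m\leq d_2a+3b\\
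3.8,\ 3.5&(4,2),\ (5,2)&\text{none}\\
3.3&(4,4)&m\leq a+2b
\end{array}
\]
Good classes have $a,b>0$. In $3.3$ and $3.7$ they also have $a'=a+2b-m>0$, and there is a second such blow-up structure, which exchanges $a'$ with $a$ in $3.3$ and with $b$ in $3.7$. In $3.3$ we arrange that $a\leq a'$.

The lines $e=(0,0,-1)$ sweep out $E$, and the lines $e'=(1,0,1)$ sweep out $E'=d_2H_2-E$. For $d_1=3$ the lines $\ell=(0,1,2)$ sweep out $E''=d_2H_1+3H_2-2E$. For $d_1\geq4$ they sweep out nef divisors that dominate $\PP^2$. In $3.12$ we may assume $E'\cdot\alpha>0$ and $E''\cdot\alpha>0$, since otherwise we contract to $2.27$ or $2.33$.

As $\alpha$ is not submersive, $m\geq2a+2$. The second conic bundle gives $b+2\leq a+a'$ in type $3.3$, so that $b\geq4$ and $a'\geq3$. It gives $E''\cdot\alpha\geq2a+2$ in type $3.7$. In all seven types these inequalities imply
\[d>3a.\]

If $d\leq4$, then $\alpha=(1,2,4)$, $d_2=2$ and $d_1\geq3$. A free curve of this class exists, since we can attach $e'$ to a vertical cubic of class $(0,2,3)$. It is the graph of a map onto a plane conic, and it is determined by the four points where it meets $\Gamma$, because no three of these are collinear. As $\operatorname{Sym}^4\Gamma$ is an irreducible fourfold, $P(\alpha)$ holds.

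Let $d\geq5$. The conics and cubics in fibres of $X\to\PP^1$ have classes
\[\gamma_0=(0,1,0),\quad\gamma_1=(0,1,1),\quad\gamma_3=(0,2,3),\quad\gamma_4=(0,2,4),\quad\gamma_6=(0,3,6),\]
where the last three require $d_1\geq3,4,5$ respectively. The conic classes $\gamma_1$ and $\gamma_4$ each carry one family, because $\Gamma$ is irreducible. The cubics degenerate within the fibres as
\[\gamma_0=\gamma_1+e,\qquad\gamma_3=\gamma_1+\ell,\qquad\gamma_3=\gamma_4+e\ \ (d_1\geq4),\qquad\gamma_6=\gamma_4+\ell.\]

Since $d>3a$, some piece of $M$ has degree greater than three times its first coordinate. Its class is some $\gamma_i$, or one of the good quartic classes $(1,1,1)$ and $(1,2,4)$. By Corollary \ref{split}, the class $(1,1,1)$ splits off $\gamma_1$. The class $(1,2,4)$ splits off $\gamma_4$ if $d_1\geq4$, $\gamma_1$ in type $3.7$, and $\gamma_3$ in type $3.12$ after passing $e'$. So $M$ has a summand of some class $\gamma_i$.

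If $d_1\leq3$, the inequalities above show that $\alpha-\gamma_1$ is good. We pass $e$ from $\gamma_0$ and $\ell$ from $\gamma_3$, which is allowed because $E\cdot\alpha>0$ and $E''\cdot\alpha>0$. So $\gamma_1$ gives an anchor.

If $d_1\geq4$, then $b\geq3$ and $m\geq4$, and $\alpha-\gamma_4$ is good. We pass $\ell$ from $\gamma_6$ and $e$ from $\gamma_3$ to reach $\gamma_4$. We pass $e$ from $\gamma_0$ to reach $\gamma_1$. Finally, if $\gamma_1$ is a summand, then $\alpha-\gamma_1$ is nef, and it follows that $\alpha-\gamma_1$ and $\alpha-\gamma_3$ are good. Passing $\ell$ in from the complement turns $\gamma_1$ into $\gamma_3$. So $\gamma_4$ gives an anchor.

\section{Picard Rank 2}

We use coordinates $(x,y)$ with $d=x+y$ in which the nef cone is
\[x,y\geq0,\qquad x\leq a_1y,\qquad y\leq a_2x.\]
An inequality is omitted when its coefficient is $\infty$.

In types $2.2$, $2.6$, $2.8$, let $x$ be the degree over the base of a conic bundle $X\to\PP^2$. Then $a_2=\infty$, and $a_1=\infty,\infty,1$ respectively.

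Each other type is the blow-up of a curve $\Gamma$ in some $Y\in\{\PP^3,Q,V_k\}$ of index $r$. We take $Y=\PP^3$ or $Q$ when possible, preferring $\PP^3$. Let $x=H\cdot\alpha$ and $y=((r-1)H-E)\cdot\alpha$. Then $a_2=r-1$, and $a_1$ is as follows.
\[
\begin{array}{c|l}
a_1&\text{types}\\\hline
\infty&2.1,\ 2.3,\ 2.4,\ 2.5,\ 2.7,\ 2.10,\ 2.14\quad\text{(del Pezzo fibrations)}\\
\infty&2.9,\ 2.11,\ 2.13,\ 2.16,\ 2.20\quad\text{(conic bundles)}\\
3&2.12\\
2&2.17,\ 2.21\\
1&2.15,\ 2.19,\ 2.22,\ 2.23,\ 2.26,\ 2.25,\ 2.27,\ 2.29,\ 2.31
\end{array}
\]
A nef class is interior when $x,y>0$, except that the last four types also require $y>x$. The class $\tau=(1,1)$ is represented by free conics, by Theorem \ref{conic} or by the lines of $Y$ that meet $\Gamma$ in $r-2$ points.

If $a_1\geq2$, then $(1,0)$ is the class of a tame line, with surface $D_1$. For finite $a_1$ we have $D_1\cdot(x,y)=a_1y-x$. For $a_1=\infty$ we take any line in a general singular conic or in a general del Pezzo fibre. Then $D_1$ is nef, and it is positive on every nef class with $y>0$. The only doubtful case is the del Pezzo fibration of $2.2$. There, failure would mean that all the branch quartics share a bitangent, which would make the branch divisor singular. The same statements hold for $(0,1)$ and $D_2$.

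\subsection*{Cubics and quartics}
Birational families exist, since we can attach lines or a second conic to a conic of class $\tau$. We check uniqueness.

In $2.2$, $2.6$ and $2.8$, the classes that are not submersive are $(2,2)$, together with $(2,1)$ and $(3,1)$ in $2.2$. Apply Proposition \ref{criterion} to the double covers of $\PP^1\times\PP^2$ branched in bidegree $(2,4)$, to the divisors of bidegree $(2,2)$ in $\PP^2\times\PP^2$, and to the double covers of $\operatorname{Bl}_p\PP^3$ branched along anticanonical divisors. Under one projection the curve maps isomorphically onto $\PP^1$ or onto a conic. Starting from that complete linear system, \eqref{mult} gives surjectivity.

Now let $X$ be a blow-up. The classes $(1,2)$ and $(1,3)$ consist of lines of $\PP^3$ or $Q$ that meet $\Gamma$ at most once, and these are irreducible. So is $(3,1)$ in type $2.12$, which consists of lines of the second $\PP^3$.

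For $Y=\PP^3$, the classes $(2,2)$ and $(2,1)$ consist of conics through four or five points of $\Gamma$. Counting dimensions shows that the plane of the conic is general. Irreducibility then follows from the uniform position theorem. For $Y=Q$ they are cut by the planes through two or three points of $\Gamma$, and are again irreducible. For $Y=V_k$ the class $(2,2)$ is pulled back from $Y$.

This leaves $(2,1)$ and $(3,1)$ for $a_1=\infty$. They are submersive for a conic bundle. For a del Pezzo fibration, $X$ is a divisor in $G=Y\times\PP^1$, and we take $B=H^0(Y,(r-1)H)^{\oplus2}$ with $Y$ general. Outside codimension two the base curve of the pencil is reduced with planar singularities. For $V_1$ it is a Weierstrass cubic, for $V_2$ a double cover of a line, and otherwise it is at worst nodal. So $X_b$ has isolated singularities of the form $st=g(u,v)$, and $B$ is mild.

Our curves project to birational free curves of $Y$, which form one family by the next section. The restriction of $|H|$ to such a curve is base point free. If $x=3$, it has vector dimension at least $3$. This is clear when $H$ is very ample, and for $V_k$ it holds because the pencil through $\Gamma$ has base points on the curve. So \eqref{mult}, starting from $H^0(\OO(1))$, gives surjectivity. Apply Proposition \ref{criterion}, first to $(2,1)$ and then to $(3,1)$.

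\subsection*{Degree at least five}
The family $M$ has a good summand. By Lemma \ref{pieces}, we need only consider two pieces, neither of them good. One is then a vertical cubic. By bend-and-break it degenerates to a conic and a line, and passing the line makes the complement good.

The argument is symmetric in the two coordinates, so assume $x\geq y$.

If $y=1$, then $a_1=\infty$. As $\alpha$ is not submersive, the fibration is a del Pezzo fibration. The good summand has class $(i,1)$ with $i\geq2$. By Corollary \ref{split}, using (2) if $i=2$ and (1) otherwise, any family of class $(2,0)$ is an anchor.

If $y\geq2$, let $j\geq1$ be least such that $x-j\leq a_1(y-1)$. Then $\alpha-(j,1)$ is good, and we claim that any family of class $(j,1)$ is an anchor. Let the good summand have class $(x',y')$.

If $x'=y'$, then any family of class $\tau$ splits off, and $j=1$.

If $x'>y'$, write $(x',y')$ as a sum of $y'$ classes $(i,1)$ with $1\leq i\leq a_1$. One has $i\geq2$ and is a good summand. Its complement is nef, so $i\geq j$. While $i>j$, the divisor $D_1$ is positive on the complement, and we pass a line to lower $i$.

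If $x'<y'$, we get in the same way a good summand $(1,i)$, which forces $j=1$. Since $x\geq y$, the divisor $D_2$ is positive on the complement while $i\geq2$. We pass lines until we reach $\tau$.

\section{Picard Rank 1}

It remains to treat index one and two. Free conics cover $X$, and in index one $X$ contains lines \cite{IP}. By gluing, every good class carries a birational family.

Let $d\geq5$. Either some piece is good or there are at least three conics, so $M$ has a good summand. By Corollary \ref{split}, any family of conics is an anchor.

Let $d\leq4$, and suppose first that $X$ does not have genus $12$. We apply Proposition \ref{criterion}.

A general threefold of genus $3$ to $10$, and each of $V_3,V_4,V_5$, is a complete intersection of very ample divisors in a homogeneous space $G$ \cite{IP}. Spaces of maps to $G$ are irreducible \cite{KP,Tho}. Our general curves are embedded, by Lemma \ref{embed} or because they are very free. A smooth rational curve of degree at most $4$ in projective space is $k$-normal for $k\geq2$. It is linearly normal unless it is a quartic spanning $\PP^3$. This exception matters only in genus at least $6$, where there are linear equations. In that case $X$ is cut out by quadrics, so it would contain the unique quadric surface through the curve. That is impossible, so the restriction maps are onto.

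The genus $2$ threefold and $V_2$ are double covers of $\PP^3$, and $G$ is the total space of a line bundle. Our general curves embed in $\PP^3$, so the branch equations restrict surjectively.

For $V_1$, take the equations $z^2=y^3+Ay+B$ in the total space of $\OO(2)\oplus\OO(3)$ over $\PP^2$. The space is mild, since the threefolds are smooth at the one omitted point and the branch divisors move in a very ample system. Our general curves map isomorphically to plane conics, so the sextics $B$ restrict surjectively.

Finally let $X$ have genus $12$, let $H=-K_X$, and blow up a general point $p$ with exceptional divisor $E$. By \cite[Theorem 4.5.8]{IP}, after a flop the system $|H-3E|$ defines the blow-up of $\PP^3$ along a smooth rational sextic, with exceptional divisor $3H-10E$. The cubics through $p$ have degree zero on $H-3E$, so they become the fibres of this divisor. The general quartics through $p$ are free on the blow-up and avoid the flopping curves, so they become the secant lines of the sextic. Both sets of curves are irreducible.

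This completes the proof of Theorem \ref{B}, and with it Theorem \ref{A}. \qed

\end{document}
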